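\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\DeclareMathOperator{\Rlim}{R^1\varprojlim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Amer}{\mathcal{A}^{\mathrm{mer}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\lau}[1]{(\!(#1)\!)}
\newcommand{\pow}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
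\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\setlist[enumerate]{label=\textup{\alph*)}}

\title{Lifting $\mathscr{D}$-modules on curves to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Matzat and van der Put showed that $\D$-modules in characteristic $p$ can be
lifted to $p$-adic differential equations, provided that the coefficients are
allowed to be limits of rational functions.

We determine which stratified bundles on a curve are reductions of
\emph{algebraic} differential equations, assuming that the differences of their
exponents are not Liouville numbers. A bundle is a subquotient of such a
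reduction if and only if its wild local monodromy groups are finite. It is
itself such a reduction if and only if, in addition, the associated local Galois
representations lift to representations with finite image in characteristic
zero. The differential equation can then be chosen Fuchsian. The proof rests on
a local-to-global theorem for lifts. For arbitrary exponents we characterize the
subquotients of reductions of overconvergent connections, and we prove a
specialization theorem for the regular singular fundamental group.
\end{abstract}
\maketitle

Let $V$ be a complete discrete valuation ring of characteristic $0$, with
uniformizer $\pi$, fraction field $K$, and algebraically closed residue field
$k$ of characteristic $p>0$. A \emph{stratified bundle} on a smooth scheme over
$k$ or $V$ is a vector bundle with an action of the full sheaf $\D$ of relative
differential operators. On a curve over $V$ this is a connection $\nabla$ for
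which the operators $\nabla(d/dt)^j/j!$ preserve the bundle, $t$ being any local
coordinate. Reducing such a differential equation modulo $\pi$ is one of the main
ways to construct stratified bundles over $k$, see \cite{vdP}.

Conversely, a stratified bundle on an affine curve over $k$ can always be lifted
to the $\pi$-adic completion of a lift of the curve (\cite[\S8]{MvdP},
\cite{Matzat}; the deformation theory is developed in \cite{dS11}). Such a lift
is undefined on entire residue discs, and is in general far from algebraic. In
this article we find out when an algebraic lift exists.

\begin{convention}\label{conv}
We fix a smooth, projective, connected curve $X$ over $k$ and a smooth
projective lift $\cX$ over $V$. Let $S\subseteq X$ be a finite set, nonempty
unless we say otherwise, and $U:=X\setminus S$. For $x\in S$ we choose
$t=t_x\in\cO_{\cX,x}$ with $\widehat{\cO}_{\cX,x}=V\pow{t}$. If $E$ is a
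stratified bundle on $U$, then $E_x$ denotes its restriction to $k\lau{t_x}$.

An \emph{algebraic lift} of $E$ is a stratified bundle reducing to $E$ on an
open subscheme $\cU\subseteq\cX$ with special fiber $U$. Here $V$ may be replaced
by a finite extension. The lift is \emph{Fuchsian} if the connection on $\cU_K$
has regular singularities.
\end{convention}

The answer is given in terms of the local theory, which we recall. Put
$\delta^{(j)}:=\binom{\theta}{j}$ with $\theta=t\,d/dt$. For $\alpha\in\Z_p$ let
$\cO(\alpha)$ be the rank $1$ object with basis $b$ and
$\delta^{(j)}b=\binom{\alpha}{j}b$. Every stratified bundle on $k\lau{t}$ is a
successive extension of objects $\cO(\alpha)$ (\cite[Prop.~6.3]{MvdP}), and we
call the classes $\alpha\in\Z_p/\Z$ its \emph{exponents}. It is regular singular
if and only if it is a direct sum of such objects (\cite[Thm.~3.3]{Gieseker}). A
representation $W$ of the absolute Galois group of $k\lau{t}$ over $k$, with
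finite image, defines a stratified bundle $\mathbf{D}(W)$. Kindler
\cite{Kindler} deduced from his local-to-global extension theorem that the
stratified bundles on $k\lau{t}$ are the representations of an extension
\[1\longrightarrow P\longrightarrow\pi_1^{\mathrm{Strat}}(k\lau{t})
\longrightarrow\pi_1^{\mathrm{rs}}(k\lau{t})\longrightarrow 1\]
of a diagonalizable group by a unipotent group $P$, which plays the role of wild
inertia. The image of $P$ in the representation attached to $E_x$ is the
\emph{wild monodromy group} of $E$ at $x$.

\begin{definition}\label{defn:NL}
We call $\gamma\in\Z_p$ \emph{non-Liouville} if, for all integers $c,e\geq1$,
only finitely many $a\in\Z$ satisfy $|a|\leq c\,(v_p(e\gamma+a)+1)$. A stratified
bundle on $k\lau{t}$ is non-Liouville if all differences of its exponents are. A
stratified bundle $E$ on $U$ is non-Liouville if all $E_x$ are.
\end{definition}

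This is the usual condition from $p$-adic analysis, imposed on all multiples of
$\gamma$. It holds for algebraic numbers, and outside a set of Haar measure zero.
Our main results are the following two theorems.

\begin{theorem}\label{thm:exact}
For a non-Liouville stratified bundle $E$ on $U$, the following are equivalent.
\begin{enumerate}
\item $E$ has an algebraic lift.
\item $E$ has a Fuchsian lift.
\item For every $x\in S$, the bundle $E_x$ is a direct sum of objects
$\cO(\alpha)\otimes\mathbf{D}(W)$, where $W$ is the reduction of a Galois
representation with finite image over a finite extension of $V$.
\end{enumerate}
The implication \textup{c)} $\Rightarrow$ \textup{b)} holds for arbitrary
exponents.
\end{theorem}

\begin{theorem}\label{thm:subquotient}
For a non-Liouville stratified bundle $E$ on $U$, the following are equivalent.
\begin{enumerate}
\item $E$ is a subquotient of a stratified bundle which has an algebraic lift.
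\item $E$ is a subobject of a stratified bundle which has a Fuchsian lift.
\item The wild monodromy group of $E$ at every $x\in S$ is finite.
\item $E$ becomes regular singular on a finite \'etale covering of $U$.
\end{enumerate}
\end{theorem}

In a) nothing is assumed about the exponents of the larger bundle. Note that the
criteria do not depend on $\cX$. Both theorems fail without the non-Liouville
hypothesis (Example \ref{ex:liouville}). They show that most of the group $P$ is
invisible from characteristic $0$:

\begin{corollary}\label{cor:unipotent}
A unipotent stratified bundle on $U$ is a subquotient of a stratified bundle with
an algebraic lift if and only if its monodromy group is finite.
\end{corollary}

The existence statements come from a local-to-global theorem, valid for all
exponents. Let $\cA$ be the $\pi$-adic completion of $V\pow{t}[t^{-1}]$, and
$\Amer:=V\pow{t}_{(\pi)}\subseteq\cA$. Both are discrete valuation rings with
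residue field $k\lau{t}$. A stratified bundle on $\cA$ is \emph{defined over} a
subring if, in some basis, the matrix of $\theta$ has entries in this subring.

\begin{theorem}\label{thm:localglobal}
Let $E$ be a stratified bundle on $U$, and for each $x\in S$ let $\cM_x$ be a
lift of $E_x$ to $\cA$. Then $E$ has a lift to the $\pi$-adic completion of
$\cX\setminus S$ which induces all $\cM_x$. If the $\cM_x$ are defined over
$\Amer$, then this lift comes from an algebraic lift, whose connection on the
residue discs of $S$ is the given one.
\end{theorem}

Theorem \ref{thm:localglobal} is modelled on the local-global principle for
lifting Galois coverings of curves (\cite{GM}, \cite{BM}). The finiteness in
Theorem \ref{thm:subquotient} is a relative of Tsuzuki's theorem on unit-root
$F$-isocrystals \cite{Tsuzuki}. Here there is no Frobenius structure, and we use
instead Kedlaya's local monodromy theorem for solvable modules \cite{Ked15} and
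the bounds of Dwork and Robba \cite{DR}. The Fuchsian lifts use a theorem of
Garuti \cite{Garuti}.

Section \ref{sec:lifts} describes lifts by means of derived inverse limits and
proves Theorem \ref{thm:localglobal}. Section \ref{sec:log} introduces stratified
bundles of \emph{logarithmic growth}, for which $\delta^{(j)}$ has poles of order
$O(\log j)$. In Section \ref{sec:monodromy} we study the local monodromy of a
lift. Theorems \ref{thm:exact} and \ref{thm:subquotient} are proved in Section
\ref{sec:proof}. Section \ref{sec:applications} contains examples and the
following two applications.

The first concerns overconvergent lifts (Definition \ref{defn:formal}), which
lie between algebraic and formal ones. It needs no hypothesis on the exponents.

\begin{theorem}\label{thm:overconvergent}
A stratified bundle $E$ on $U$ is a subquotient of a stratified bundle with an
overconvergent lift if and only if every $E_x$ acquires logarithmic growth over a
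finite separable extension of $k\lau{t}$. If all $E_x$ have logarithmic growth,
then $E$ itself has an overconvergent lift.
\end{theorem}

The second is a counterpart of Grothendieck's specialization theorem for the tame
fundamental group.

\begin{theorem}\label{thm:specialization}
Allow $S$ to be empty. Lift $S$ to a union $\cS\subseteq\cX$ of disjoint sections,
put $\cU:=\cX\setminus\cS$, and fix $s\in\cU(V)$.
\begin{enumerate}
\item Every regular singular stratified bundle on $U$ lifts to a stratified
bundle on $\cU$ which extends to a logarithmic connection on $(\cX,\cS)$.
\item There is a canonical flat affine group scheme $\Pi$ over $V$, whose special
fiber is $\pi_1^{\mathrm{rs}}(U,s_k)$ and whose generic fiber is a quotient of the
Tannaka group of regular singular connections on $\cU_K$. An embedding
$K\subseteq\C$ gives a homomorphism
$\pi_1^{\mathrm{top}}(\cU(\C),s)\to\Pi(\C)$ with Zariski dense image.
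\end{enumerate}
\end{theorem}

For Liouville exponents, Theorem \ref{thm:localglobal} reduces the existence of an
algebraic lift to a local question, which we do not solve. In higher dimension we
obtain only a necessary condition (Remark \ref{rem:higher}).

\section{Lifts and $\Rlim$}\label{sec:lifts}

Write $V_m:=V/\pi^m$, and let $\Spec B_m$ be the open subscheme of
$\cX\otimes V_m$ with underlying space $U$. Put $B:=B_1$. Let $\D_{B_m}$ be the
ring of differential operators of $B_m$ over $V_m$. For $R=V_m\lau{t}$ or $\cA$,
put $\D_R:=\bigoplus_{j\geq0}R\,\delta^{(j)}$. A stratified bundle on one of these
rings $R$ is a left $\D_R$-module which is finitely generated and projective over
$R$. Since $\D_{V_m\lau{t}}=V_m\lau{t}\otimes_{B_m}\D_{B_m}$, stratified bundles on
$B_m$ can be restricted to $V_m\lau{t}$.

Let $\cA^\dagger\subseteq\cA$ be the subring of series $\sum a_it^i$ which converge
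on some annulus $\rho\leq|t|<1$. It contains $\Amer$, by Weierstrass preparation.

\begin{definition}\label{defn:formal}
A \emph{formal lift} $\cE$ of $E$ is a compatible system of stratified bundles
$\cE_m$ on $B_m$ with $\cE_1=E$. For $x\in S$ it induces the stratified bundle
$\cE_x:=\varprojlim_m\cE_m\otimes V_m\lau{t}$ on $\cA$. An \emph{overconvergent
lift} is a formal lift, over a finite extension of $V$, for which all $\cE_x$ are
defined over $\cA^\dagger$.
\end{definition}

If $\cE$ is an algebraic lift on $\cU$, then $\Spec\Amer\to\cX$ factors through
$\cU$. So $\cE_x$ is defined over $\Amer$, and $\cE$ is overconvergent.

\begin{lemma}\label{lemma:ext}
\begin{enumerate}
\item A stratified bundle $M$ on $R=B$ or $R=k\lau{t}$ has projective dimension at
most $1$ over $\D_R$.
\item For a stratified bundle $E$ on $U$, the restriction map
\[\Ext^1_{\D_B}(E,E)\longrightarrow
\bigoplus_{x\in S}\Ext^1_{\D_{k\lau{t}}}(E_x,E_x)\]
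is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The ring $\D_R$ is the union of its subrings $\D_R^n:=\End_{R^{p^n}}(R)$. By
Morita equivalence, $M=R\otimes_{R^{p^n}}M^{(n)}$ with $M^{(n)}$ finitely generated
and projective over $R^{p^n}$, and $M$ is projective over $\D_R^n$. Thus
$T_n:=\D_R\otimes_{\D_R^n}M$ is projective over $\D_R$. As $M=\varinjlim T_n$, we
obtain a projective resolution
\[0\longrightarrow\bigoplus_nT_n\longrightarrow\bigoplus_nT_n
\longrightarrow M\longrightarrow0.\]

b) This resolution identifies $\Ext^1_{\D_R}(M,M)$ with
$\Rlim_n\End_{\D_R^n}(M)$, compatibly with restriction from $B$ to $k\lau{t}$. Put
\[H_n:=\End_{\D^n_B}(E)=\End_{B^{p^n}}(E^{(n)}).\]
The corresponding space for $E_x$ is
$H_{x,n}=H_n\otimes_{B^{p^n}}k\lau{t^{p^n}}$. It is therefore enough to show that
$\Rlim_nQ_n=0$, where $Q_n:=(\bigoplus_xH_{x,n})/H_n$.

Since $H^0$ and $H^1$ of line bundles on a projective curve are finite dimensional,
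$B^{p^n}$ is discrete in $\bigoplus_xk\lau{t_x^{p^n}}$, with linearly compact
quotient. As $H_n$ is a direct summand of a free $B^{p^n}$-module of finite rank,
$Q_n$ is a linearly compact $k$-vector space. The transition maps
$Q_{n+1}\to Q_n$ are $k$-linear and continuous. Hence the endomorphism
$(q_n)\mapsto(q_n-q_{n+1})$ of $\prod_nQ_n$ has closed image. The image contains
the dense subspace $\bigoplus_nQ_n$, so the cokernel $\Rlim_nQ_n$ vanishes.
\end{proof}

\begin{lemma}\label{lemma:deform}
Let $R_m=B_m$ for all $m$, or $R_m=V_m\lau{t}$ for all $m$. Let $M_m$ be a
stratified bundle on $R_m$, and $M:=M_m/\pi M_m$.
\begin{enumerate}
\item $M_m$ has a lift to $R_{m+1}$.
\item The lifts, up to isomorphisms inducing the identity of $M_m$, form a torsor
under $\Ext^1_{\D_{R_1}}(M,M)$. This is compatible with restriction from $B_{m+1}$
to $V_{m+1}\lau{t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
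a) Write $M_m=F_0/F_1$ with $F_0$ free over $\D_{R_m}$. All three modules are flat
over $V_m$, so $F_1/\pi F_1$ is projective over $\D_{R_1}$ by Lemma
\ref{lemma:ext}. After adding a free module of sufficiently large infinite rank to
$F_0$ and $F_1$, it is free. Lifting a basis, we see that $F_1$ is free. Now lift
$F_1\to F_0$ to a map of free $\D_{R_{m+1}}$-modules. It is injective modulo $\pi$,
so its cokernel is flat over $V_{m+1}$. The cokernel reduces to $M_m$, and hence is
finitely generated and projective over $R_{m+1}$.

b) Identify the $R_{m+1}$-modules underlying two lifts by an isomorphism inducing
the identity of $M_m$. The two actions then differ by $\pi^m\gamma$, where
$\gamma:\D_{R_1}\to\End_k(M)$ is a derivation vanishing on $R_1$. Conversely,
adding such a term to the action on a lift gives another lift. These derivations
correspond to extensions of $M$ by $M$ with an $R_1$-linear splitting. Changing
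the identification by $1+\pi^mh$, with $h\in\End_{R_1}(M)$, amounts to changing the
splitting by $h$. The construction commutes with restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localglobal}]
Suppose that we have constructed $\cE_m$ together with isomorphisms
$\varphi_{x,m}:\cE_m\otimes V_m\lau{t}\to\cM_x/\pi^m\cM_x$. Choose a lift $\cE'$ of
$\cE_m$ to $B_{m+1}$. By Lemma \ref{lemma:deform}, its restriction at $x$ differs
from $\cM_x/\pi^{m+1}\cM_x$ by a class in $\Ext^1(E_x,E_x)$. By Lemma
\ref{lemma:ext}, these classes come from a single class in $\Ext^1(E,E)$. Modifying
$\cE'$ by it, we obtain a lift $\cE_{m+1}$ to which all $\varphi_{x,m}$ extend.
This proves the first claim.

For the second, choose bases of the $\cM_x$ and nonconstant distinguished
polynomials $f_x\in V[t]$, such that the matrix of $d/dt$ on $\cM_x$ has entries in
$f_x^{-1}V\pow{t}$. The schemes $\Spec V\pow{t}/(f_x)$ form a relative effective
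divisor $\cS\subseteq\cX$. Glue $\cE_m$, by means of the $\varphi_{x,m}$, to the free
$V_m\pow{t}$-modules spanned by these bases (\cite{BL}). This gives a compatible
system of vector bundles on the schemes $\cX\otimes V_m$, with connections whose
poles are bounded by $\cS$. Such a connection is a splitting of an extension of
coherent sheaves. By Grothendieck's existence theorem, the system therefore comes
from a vector bundle $\overline{\cE}$ on $\cX$ with a connection
\[\nabla:\overline{\cE}\longrightarrow
\overline{\cE}\otimes\Omega^1_{\cX/V}(\cS).\]
By construction, its completion at $x$ is the given connection over $V\pow{t}$. On
$\cX\setminus\cS$, the divided powers of $\nabla$ preserve $\overline{\cE}[1/p]$.
They also preserve the stalk of $\overline{\cE}$ at the generic point of $X$, since
they do so after completion. So they preserve $\overline{\cE}$ on
$\cX\setminus\cS$, and we have found an algebraic lift.
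\end{proof}

\section{Stratified bundles of logarithmic growth}\label{sec:log}

\begin{definition}
A stratified bundle on $V_m\lau{t}$ has \emph{logarithmic growth} if, for some
basis, there is a constant $c$ such that the matrix $G_j$ of $\delta^{(j)}$ has
poles of order at most $cn$ whenever $j<p^n$. This applies in particular to
$k\lau{t}$.
\end{definition}

The operators $\delta^{(j)}$ do not increase the pole order of a Laurent series. By
the Leibniz rule, the condition is therefore independent of the basis and stable
under tensor products. Over $k\lau{t}$ it passes to subquotients, as one sees in a
basis adapted to a subobject.

Over $k\lau{t}$ it is also stable under extension to a finite separable extension
$k\lau{u}$. Indeed, $\sum_jG_jz^j$ is the Taylor matrix for the substitution
$t\mapsto t(1+z)$. The substitution $u\mapsto u(1+w)$ induces $t\mapsto t(1+z)$ with
$z\in w\,k\pow{u,w}$. So the $j$-th matrix with respect to $u$ is a
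$k\pow{u}$-linear combination of $G_0,\dots,G_j$.

By Lucas' theorem, the $\delta^{(j)}$ with $j<p^n$ span the algebra of functions
$\Z/p^n\Z\to\F_p$ inside $\D_{k\lau{t}}$; a function acts on $t^a$ through its value
at $a$. For $\alpha\in\Z_p$, let $\eps_{\alpha,n}$ be the idempotent given by the
characteristic function of $\alpha\bmod p^n$. Then
\[\eps_{\alpha,n}\,t^a=t^a\,\eps_{\alpha-a,n},\qquad
\delta^{(j)}\eps_{\alpha,n}=\binom{\alpha}{j}\eps_{\alpha,n}\quad(j<p^n).\]
These idempotents take the place of the averaging operators in Dwork's approach
\cite{Dwork} to the $p$-adic Fuchs theorem of Christol and Mebkhout \cite{CM}. The
next proposition is an analogue of that theorem.

\begin{proposition}\label{prop:split}
\begin{enumerate}
\item A non-Liouville stratified bundle $M$ on $k\lau{t}$ of logarithmic growth is
a direct sum of objects $\cO(\alpha)$.
\item Let $\cM$ be a stratified bundle on $\cA$ such that $\cM/\pi\cM$ is
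non-Liouville and all $\cM/\pi^m\cM$ have logarithmic growth. Then $\cM$ is a direct
sum of objects $\cO(\alpha)$ on $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Choose a subobject of rank $1$. By induction, the quotient is a direct sum of
objects of rank $1$, and it suffices to split the preimage of each summand. After a
twist, we thus have to split an extension
\[0\longrightarrow\cO(\gamma)\longrightarrow M\longrightarrow\cO(0)\longrightarrow0\]
of logarithmic growth, with $\gamma$ non-Liouville.

Let $b$ be the basis of $\cO(\gamma)$, and let $y\in M$ lift the basis of $\cO(0)$.
The element $s_n:=(\eps_{0,n}-\eps_{0,n+1})y$ lies in $\cO(\gamma)$. It involves only
monomials $t^ab$ with $v_p(\gamma+a)=n$. By logarithmic growth, these satisfy
$a\geq-c(n+1)$, with $c$ independent of $n$. As $\gamma$ is non-Liouville, only
finitely many negative $a$ occur in all the $s_n$ together. Since the $s_n$ have
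disjoint supports, $\sum_ns_n$ converges $t$-adically. Put $y':=y-\sum_ns_n$. Then
\[\eps_{0,n}y'=\Bigl(y-\sum_{i<n}s_i\Bigr)-\sum_{i\geq n}s_i=y'\]
for all $n$. Hence $\delta^{(j)}y'=0$ for all $j\geq1$, and $y'$ splits the extension.

b) By a), $M:=\cM/\pi\cM\cong\bigoplus_i\cO(\alpha_i)$. Suppose that $(b_i)$ is a
basis of $\cM$ with $\delta^{(j)}b_i\equiv\binom{\alpha_i}{j}b_i\bmod\pi^m$ for all
$i,j$. Modulo $\pi^{m+1}$, the given action and the diagonal action in this basis are
two lifts of $\cM/\pi^m\cM$. Both have logarithmic growth. So does the extension of
$M$ by $M$ which measures their difference in Lemma \ref{lemma:deform}. It has the
same exponents as $M$, so it is semisimple by a), and its class is zero. We can
therefore change the $b_i$ by multiples of $\pi^m$ so that the congruences hold
modulo $\pi^{m+1}$. Now pass to the limit.
\end{proof}

\begin{proposition}\label{prop:loglift}
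A stratified bundle $M$ on $k\lau{t}$ of logarithmic growth has a lift to $\cA$ which
is defined over $\cA^\dagger$.
\end{proposition}

\begin{proof}
Choose a basis $b=(b_1,\dots,b_r)$ adapted to a composition series, such that $b_i$
maps to the standard basis of the $i$-th factor $\cO(\alpha_i)$. Define unipotent
upper triangular matrices $S_n$ by
\[bS_n=(\eps_{\alpha_1,n}b_1,\dots,\eps_{\alpha_r,n}b_r).\]
Then $S_0=1$, and the poles of $S_n$, and hence of $g_n:=S_n^{-1}S_{n+1}$, have order
$O(n)$. The idempotent $\eps_{\alpha_l,n}$ fixes the $l$-th vector of $bS_{n+1}$. So a
monomial $t^a$ can occur in the entry $(i,l)$ of $g_n$ only if
\begin{equation}\label{eq:support}
a+\alpha_i\equiv\alpha_l\bmod p^n.
\end{equation}

Lift $g_n$ to a unipotent upper triangular matrix $\tilde g_n$ over
$V\pow{t}[t^{-1}]$ in which the same monomials occur, and put
$\tilde S_n:=\tilde g_0\cdots\tilde g_{n-1}$. Each entry of $\tilde S_n^{\pm1}$ is a
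sum of products of at most $r-1$ off-diagonal entries of the $\tilde g_i^{\pm1}$,
$i<n$. So it has poles of order $O(n)$.

Let $\cM_n$ be the stratified bundle on $\cA^r$ for which the columns of $\tilde S_n$
are the standard basis of $\bigoplus_i\cO(\alpha_i)$. With $A:=\diag(\alpha_i)$, the
matrix of $\theta$ on $\cM_n$ is
$N_n=(\tilde S_nA-\theta(\tilde S_n))\tilde S_n^{-1}$. We compute
\[N_{n+1}-N_n=\tilde S_n\bigl(\tilde g_nA-A\tilde g_n-\theta(\tilde g_n)\bigr)
\tilde S_{n+1}^{-1}.\]
By \eqref{eq:support} this is divisible by $p^n$, and it has poles of order $O(n)$.
Hence $N:=\lim N_n$ exists and has entries in $\cA^\dagger$.

For fixed $j$, the matrix of $\binom{\theta}{j}$ depends continuously on the matrix of
$\theta$. For $\cM_n$ it is integral, and if $p^n>j$ it reduces to the matrix of
$\delta^{(j)}$ on $M$, because $\delta^{(j)}$ acts on the basis $bS_n$ through the
scalars $\binom{\alpha_i}{j}$. So $N$ defines a stratified bundle on $\cA$ which lifts
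$M$.
\end{proof}

\section{The local monodromy of a lift}\label{sec:monodromy}

The ring $\cA^\dagger$ is a henselian discrete valuation ring with completion $\cA$.
A finite separable extension $L=k\lau{u}$ of $k\lau{t}$ thus corresponds to finite
\'etale extensions $\cA_L^\dagger$ and $\cA_L$. These are rings of the same kind as
$\cA^\dagger$ and $\cA$, in a variable lifting $u$ (\cite[\S3]{Matsuda}). Since $t$ and
$u$ are both \'etale coordinates on $\cA_L$, they give the same ring of differential
operators. So a stratified bundle $\cM$ on $\cA$ has a pullback $\cM_L$, and a
stratified bundle on $\cA_L$ can be regarded as one on $\cA$. Both operations preserve
the property of being defined over the overconvergent subring.

If $L$ is Galois with group $I$, and $W$ is a representation of $I$ on a finite free
$V$-module, put $\mathbf{D}(W):=(W\otimes_V\cA_L)^I$. By Galois descent, this
construction commutes with tensor products and with reduction modulo $\pi$.

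We need two results on a differential module of rank $r$ over an annulus
$\rho_0\leq|t|<1$ over $K$. Write $|\sum a_it^i|_\rho:=\sup_i|a_i|\rho^i$, and let $G_j$
be the matrix of $\delta^{(j)}=t^j(d/dt)^j/j!$. The intrinsic generic radius of
convergence is
\[IR(\rho):=\min\bigl(1,\liminf_j|G_j|_\rho^{-1/j}\bigr).\]
\begin{itemize}
\item (Kedlaya, \cite[Thm.~3.8.21]{Ked15}; see also \cite[Ch.~22]{Ked22}.) Suppose that
$IR(\rho)\to1$ as $\rho\to1$. Then, after a finite extension of $K$, there is a finite
separable extension $L$ of $k\lau{t}$ such that the pullback of the module along
$\cA^\dagger\to\cA_L^\dagger$ has $IR(\rho)=1$ for all $\rho<1$ close to $1$. No Frobenius
structure and no condition on exponents is required.
\item (Dwork--Robba, \cite{DR}.) If $IR(\rho)=1$, then $|G_j|_\rho=O(j^{r-1})$.
\end{itemize}

\begin{proposition}\label{prop:monodromy}
Let $\cM$ be a stratified bundle on $\cA$ which is defined over $\cA^\dagger$. After a
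finite extension of $V$, there is a finite separable extension $L$ of $k\lau{t}$ such
that $\cM_L/\pi^m\cM_L$ has logarithmic growth for every $m$.
\end{proposition}

\begin{proof}
Choose a basis and $\rho_0<1$ such that $G_1$ converges on $\rho_0\leq|t|<1$. The
recursion $(j+1)G_{j+1}=\theta(G_j)+(G_1-j)G_j$ shows that all $G_j$ converge there, and
that $|G_j|_{\rho_0}\leq C^j$ for some $C\geq1$. The coefficients of $G_j$ lie in $V$.
For $\rho=\rho_0^\lambda$ with $0<\lambda\leq1$, it follows that
$|G_j|_\rho\leq|G_j|_{\rho_0}^\lambda\leq C^{\lambda j}$. So $IR(\rho)\geq C^{-\lambda}$,
which tends to $1$ as $\rho\to1$.

Let $L$ be given by Kedlaya's theorem, and let $G_j'$ be the matrices of $\cM_L$ with
respect to $u$. For a fixed $\rho<1$ close to $1$, we have $|G'_j|_\rho\leq C'j^{r-1}$
for all $j\geq1$. If $G'_j\bmod\pi^m$ has a pole of order $d$, then
$|G'_j|_\rho\geq|\pi|^m\rho^{-d}$. For fixed $m$ this gives $d=O(\log j)$.
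\end{proof}

\begin{lemma}\label{lemma:structure}
Let $M$ be a stratified bundle on $k\lau{t}$ (resp.~on $\cA$), and let $L$ be a
separable extension of $k\lau{t}$ of degree $e$.
\begin{enumerate}
\item For $\alpha\in\Z_p$ we have $\cO(\alpha)_L\cong\cO(e\alpha)$.
\item If $M_L$ is a direct sum of objects $\cO(\beta)$, then
\[M\cong\bigoplus_\alpha\cO(\alpha)\otimes\mathbf{D}(W_\alpha),\]
where the $\alpha$ are distinct modulo $\Z_{(p)}$, and the $W_\alpha$ are Galois
representations over $k$ (resp.~$V$) with finite image.
\item A stratified bundle on $k\lau{t}$ becomes regular singular over a finite
separable extension if and only if its wild monodromy group is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove a) and b) over $\cA$; the same arguments work over $k\lau{t}$.

a) Write $t=cu^eh$ with $c\in V^\times$ and $h\in1+uV\pow{u}+\pi\cA_L$. In
$V_m\lau{u}$, the element $h$ is the product of an element of $1+uV_m\pow{u}$ and an
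element of $p$-power order. So $h^{p^n}\to1$ in the $u$-adic topology, and
$h^\alpha\in\cA_L^\times$ is defined by continuity. Send the basis of $\cO(\alpha)_L$ to
$h^\alpha$ times the basis of $\cO(e\alpha)$. This map commutes with each $\delta^{(j)}$
if $\alpha$ is a natural number, and hence for all $\alpha$ by continuity.

b) The group $\Z_p/\Z$ is divisible. So by a), $M_L$ is a direct sum of objects
$\cO(\alpha)_L$, and this remains true if we enlarge $L$. We may assume that $L$ is
Galois, and that $e$ is divisible by the denominators of those differences of the
$\alpha$ which lie in $\Z_{(p)}$. Then we can use a single $\alpha$ from each class
modulo $\Z_{(p)}$. A direct inspection of Laurent series shows that
$\Hom(\cO(\beta),\cO(\beta'))$ is free of rank $1$ over $V$ if $\beta-\beta'\in\Z$, and
zero otherwise. Hence $W_\alpha:=\Hom(\cO(\alpha)_L,M_L)$ is finite free over $V$, and
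the evaluation map
\[\bigoplus_\alpha\cO(\alpha)_L\otimes_VW_\alpha\longrightarrow M_L\]
is an isomorphism. It is Galois equivariant, and the claim follows by descent.

c) The group $P$ acts trivially on $\cO(\alpha)$, and through a finite group on
$\mathbf{D}(W)$. So b) gives one direction. Conversely, suppose that the image of $P$ in
the monodromy group $G$ is finite. The group $G$ is smooth and solvable, and its
unipotent radical lies in the image of $P$. Thus $G^\circ$ is a torus. The finite quotient
$G/G^\circ$ corresponds to a Galois extension $L$ of $k\lau{t}$ (see \cite{Kindler}). Over
$L$ the structure group reduces to $G^\circ$, so the bundle becomes a direct sum of
objects of rank $1$.
\end{proof}

By a), the pullback of a non-Liouville bundle to $L$ is again non-Liouville. This is
the reason for the factor $e$ in Definition \ref{defn:NL}.

\begin{lemma}\label{lemma:garuti}
Let $W$ be a Galois representation over $V$ with finite image. After a finite extension
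of $V$, the bundle $\mathbf{D}(W)$ is defined over $\Amer$ by a connection with regular
singularities on the open unit disc.
\end{lemma}

\begin{proof}
Let $W$ factor through $I=\Gal(L/k\lau{t})$. By the theorem of Katz and Gabber
\cite{Katz86}, there is a Galois covering $Y\to\mathbb{P}^1_k$ with group $I$, which is
totally ramified at $t=0$ with completion $L$. Garuti \cite{Garuti} proves that, after a
finite extension of $V$, there is a finite Galois covering
$\mathcal{Y}\to\mathbb{P}^1_V$ with group $I$, such that $\mathcal{Y}$ is normal and its
special fiber is equivariantly birational to $Y$ over $\mathbb{P}^1_k$. This covering is
\'etale over the generic point of $\mathbb{P}^1_k$. Its pullback to $\Amer$ is therefore
an $I$-torsor $\mathcal{B}$ with $\mathcal{B}\otimes\cA\cong\cA_L$. So $\mathbf{D}(W)$
descends to $(W\otimes_V\mathcal{B})^I$. This connection becomes trivial on a finite
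covering in characteristic $0$, so its singularities are regular.
\end{proof}

\section{Proof of Theorems \ref{thm:exact} and \ref{thm:subquotient}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Clearly b) implies a). Let $\cE$ be an algebraic lift, and $x\in S$. Then $\cE_x$ is
defined over $\cA^\dagger$. Enlarge $V$ and choose $L$ as in Proposition
\ref{prop:monodromy}. The reduction of $(\cE_x)_L$ is non-Liouville, so by Proposition
\ref{prop:split}, b), $(\cE_x)_L$ is a direct sum of objects $\cO(\beta)$. Lemma
\ref{lemma:structure} gives
\[\cE_x\cong\bigoplus_\alpha\cO(\alpha)\otimes\mathbf{D}(W_\alpha)\]
with representations $W_\alpha$ over $V$ of finite image. Reducing modulo $\pi$, we
obtain c).

Now assume c), with no condition on the exponents. After enlarging $V$, each $E_x$ has a
lift of the form $\bigoplus\cO(\alpha)\otimes\mathbf{D}(W)$. By Lemma
\ref{lemma:garuti} we may assume that it is defined over $\Amer$ by a connection with
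regular singularities. Theorem \ref{thm:localglobal} yields an algebraic lift of $E$
whose singularities are those of these local connections. It is Fuchsian.
\end{proof}

To pass to subquotients we need the following well-known fact.

\begin{lemma}\label{lemma:cover}
For $x\in S$, let $L_x$ be a finite separable extension of $k\lau{t_x}$. There is a
connected finite \'etale Galois covering of $U$ whose local fields above $x$ contain
$L_x$, for every $x\in S$.
\end{lemma}

\begin{proof}
We may assume that the $L_x$ are Galois. For $N$ prime to $p$, the map
$\mathbb{G}_m\to\mathbb{A}^1$, $y\mapsto y^p+y^{-N}$, is finite \'etale, and its
ramification index at $y=0$ is $N$. Pull it back along a function $h\in B$ with a pole
at every point of $S$, and choose a Galois covering which splits the result. Its local
fields contain $h^{1/N}$. If $N$ is sufficiently divisible, they contain the maximal tame
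subextensions of the $L_x$.

It remains to adjoin successively Artin--Schreier extensions of the local fields at the
boundary of an affine curve $U'$ with compactification $X'$. The cokernel of
\[\cO(U')\longrightarrow\bigoplus_{y\in X'\setminus U'}
k\lau{t_y}/(F-1)k\lau{t_y}\]
is $H^1(X',\cO_{X'})/(F-1)=0$, where $F$ is the Frobenius map. So each step is realized
by an \'etale covering of $U'$, and we pass to its Galois closure over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subquotient}]
Clearly b) implies a). Suppose that $E$ is a subquotient of a bundle $E'$ with an
algebraic lift, and let $x\in S$. By Proposition \ref{prop:monodromy}, $(E'_x)_L$ has
logarithmic growth for some $L$. So does its subquotient $(E_x)_L$. This subquotient is
non-Liouville, and hence regular singular by Proposition \ref{prop:split}, a). Lemma
\ref{lemma:structure}, c) now gives c).

The implication c) $\Rightarrow$ d) follows from Lemma \ref{lemma:structure}, c) and
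Lemma \ref{lemma:cover}.

Assume d). By Lemma \ref{lemma:structure} we can write
$E_x\cong\bigoplus_\alpha\cO(\alpha)\otimes\mathbf{D}(W_{x,\alpha})$. Choose a finite
\'etale Galois covering $f:U'\to U$, with group $G$, such that each $W_{x,\alpha}$ factors
through the inertia group $I_x\subseteq G$. Then $E$ is a subobject of
$E':=E\otimes f_*\cO_{U'}$, and
\[E'_x\cong\bigoplus_\alpha\cO(\alpha)\otimes\mathbf{D}(W_{x,\alpha}\otimes_kk[G]).\]
The $k[I_x]$-module $W_{x,\alpha}\otimes_kk[G]$ is free, so it lifts to a free
$V[I_x]$-module. By Theorem \ref{thm:exact}, $E'$ has a Fuchsian lift.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unipotent}]
A unipotent bundle $E$ has exponents $0$, so Theorem \ref{thm:subquotient} applies. If
$E$ has finite monodromy, it satisfies d). Conversely, suppose that $f^*E$ is regular
singular for a finite \'etale covering $f$. The local modules of $f^*E$ are semisimple and
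unipotent, hence trivial. So $f^*E$ extends to a unipotent stratified bundle on a
projective curve, and such a bundle has finite monodromy by \cite{dS07}. Then so does $E$.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:overconvergent}]
The condition is necessary by Proposition \ref{prop:monodromy}, since logarithmic growth
passes to subquotients. The last assertion follows from Proposition \ref{prop:loglift}
and Theorem \ref{thm:localglobal}.

Suppose that the condition holds. By Lemma \ref{lemma:cover} there is a finite \'etale
covering $f$ such that all local modules of $f^*E$ have logarithmic growth. By
Proposition \ref{prop:loglift}, each of them has a lift which is defined over the
corresponding ring $\cA_L^\dagger$. Regard these lifts as stratified bundles on $\cA$.
Their direct sum over the points above $x$ is a lift of $(f_*f^*E)_x$ defined over
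$\cA^\dagger$. By Theorem \ref{thm:localglobal}, the bundle $f_*f^*E$ has an overconvergent
lift, and it contains $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:specialization}]
a) Let $t_x$ be an equation of $\cS$ at $x$. Lift $E_x\cong\bigoplus_i\cO(\alpha_{x,i})$ to
the same direct sum over $\cA$, and apply the proof of Theorem \ref{thm:localglobal} with
$f_x=t$. If $S$ is empty, remove any point $x$. The module $E\otimes k\pow{t_x}$ has a
horizontal basis. We use the trivial lift with this basis, and the resulting connection
has no pole.

b) Call a stratified bundle on $\cU$ \emph{logarithmic} if it extends to a vector bundle
$\overline{\cE}$ on $\cX$ with a logarithmic connection along $\cS$. Near $x\in S$ the
operators $\delta^{(j)}$ then preserve $\overline{\cE}$, since they do so after inverting
$p$ and at the generic point of $X$. So the reduction of a logarithmic bundle is regular
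singular.

Logarithmic bundles are stable under sums, tensor products and duals. They are also
stable under coherent $\D$-submodules. Indeed, such a submodule $\mathcal{N}$ is flat
over $V$ and its two fibers are coherent $\D$-modules, so it is locally free. The sections
of $\overline{\cE}$ which lie in $\mathcal{N}$ over $\cU$ form a coherent subsheaf stable
under the connection. Its reflexive hull is locally free, as $\cX$ is regular of
dimension $2$, and it extends $\mathcal{N}$.

It follows that the quotients of logarithmic bundles form an abelian tensor category
$\mathcal{C}$ of $\cO$-coherent $\D$-modules. The functor $s^*$ is exact and faithful on
$\cO$-coherent $\D$-modules, and every object of $\mathcal{C}$ is a quotient of a
dualizable one. Tannaka duality over $V$ (\cite[II.4.1]{Saavedra}, \cite{DH}) identifies
$\mathcal{C}$ with the category of representations of a flat affine group scheme $\Pi$ on
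finitely generated $V$-modules.

The representations of $\Pi_k$ are the objects of $\mathcal{C}$ killed by $\pi$. These
are quotients of reductions of logarithmic bundles, so they are regular singular. By a),
every regular singular bundle occurs. Thus $\Pi_k=\pi_1^{\mathrm{rs}}(U,s_k)$.

Every finite dimensional representation of $\Pi_K$ contains a $\Pi$-stable lattice, so
these representations form the category $\mathcal{C}\otimes K$. Restriction to $\cU_K$ is
a fully faithful functor from this category to regular singular connections. Its image is
closed under subobjects, as one sees by intersecting a subconnection with a lattice. So
$\Pi_K$ is a quotient of the Tannaka group of regular singular connections. Finally,
differential Galois groups commute with the extension $K\subseteq\C$
(\cite[1.3.2]{Katz87}), and the monodromy of a regular singular complex connection is
Zariski dense in its differential Galois group.
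\end{proof}

We end with examples which show that the statements cannot be simplified.

\begin{example}
Theorems \ref{thm:exact} and \ref{thm:subquotient} describe different classes of bundles.
Let $E$ be the rank $2$ bundle on $\mathbb{A}^1$ given by a unipotent representation of the
\'etale fundamental group with image $(\Z/p\Z)^4$. The associated covering is totally
ramified at $\infty$, so $E_\infty$ is indecomposable with wild monodromy group
$(\Z/p\Z)^4$. A finite $p$-subgroup of $\GL_2(\overline{K})$ is monomial, and hence
generated by three elements. So condition c) of Theorem \ref{thm:exact} fails, and $E$ has
no algebraic lift. By Theorem \ref{thm:subquotient} it is a subobject of a bundle with a
Fuchsian lift.
\end{example}

\begin{example}\label{ex:liouville}
Put $n_0:=1$ and $n_{i+1}:=n_i+p^{n_i}$, and let $\alpha:=\lim n_i\in\Z_p$. The digits of
$\alpha$ are not eventually periodic, so $\alpha\notin\Z_{(p)}$. We have
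$v_p(\alpha-n_i)=n_i$, while $v_p(\alpha-n)<n_i$ for $n_i<n<n_{i+1}$. Consider the Fuchsian
connection with singularities $0,p,\infty$ given by
\[\theta b_1=\alpha b_1,\qquad
\theta b_2=\frac{p}{t-p}\,b_1=\sum_{n\geq1}p^nt^{-n}b_1.\]
For $j\geq1$ we find
\[\delta^{(j)}b_2=\sum_{n\geq1}\frac{p^n}{\alpha-n}\binom{\alpha-n}{j}t^{-n}b_1.\]
All coefficients are integral, so this is a Fuchsian lift of a stratified bundle $E$ on
$\mathbb{G}_m$. In $E$ we have
$\delta^{(j)}b_2=\sum_i\binom{\alpha-n_i}{j}t^{-n_i}b_1$. For $j=p^{n_i}$ the coefficient of
$t^{-n_i}$ is $1$. The pole orders are unbounded, so $E$ is not regular singular at $0$.

If its wild monodromy group at $0$ were finite, then Lemma \ref{lemma:structure} would
separate the exponents $0$ and $\alpha$, and the local module would be a direct sum of
objects of rank $1$. So this group is infinite. Thus the non-Liouville hypothesis cannot be
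removed from Theorems \ref{thm:exact} and \ref{thm:subquotient}.
\end{example}

\begin{remark}\label{rem:higher}
Let $\cE$ be a stratified bundle on a smooth $V$-scheme $\mathcal{Y}$ of any dimension.
Since $\cA^\dagger$ is henselian, every $k$-morphism $\Spec k\lau{t}\to\mathcal{Y}_k$ lifts
to $\Spec\cA^\dagger\to\mathcal{Y}$. By Proposition \ref{prop:monodromy}, the pullback of
$\cE\otimes k$ to $k\lau{t}$ acquires logarithmic growth over a finite separable extension.
If it is non-Liouville, its wild monodromy group is finite. We do not know whether this
condition suffices to make a stratified bundle a subquotient of a reduction. The proof of
Lemma \ref{lemma:ext}, b) is specific to curves.
\end{remark}

\end{document}
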